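# A short proof of the rigidity transition in random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasiviswanathan, Moore and Theran proved that a giant planar rigid component appears in $G(n,c/n)$ at $c=c_2\approx3.588$, and that it covers almost all of the $(3+2)$-core. We give a short elementary proof, based on how the sets maximizing $e(S)-2|S|$ change when one vertex is deleted. The proof assumes neither the $2$-orientability threshold nor any result on cores of random graphs.

## 1. Introduction

All graphs are simple. We write $e(S)$ for the number of edges inside a vertex set $S$, and $d_S(v)$ for the number of neighbours of $v$ in $S$. "Whp" means with probability tending to $1$ as $n\to\infty$.

A graph is *sparse* if $e(S)\le 2|S|-3$ whenever $|S|\ge2$. A set $R$ of at least two vertices of $G$ is *rigid* if $G[R]$ has a sparse subgraph with $2|R|-3$ edges. By Laman's theorem [8], this is equivalent to generic infinitesimal rigidity of $G[R]$ in the plane. A *rigid component* is a maximal rigid set. We call it *large* if it has at least four vertices.

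The *$3$-core* is the largest vertex set inducing minimum degree at least $3$. The *$(3+2)$-core* is obtained from it by adding, for as long as possible, a vertex with at least two neighbours in the current set.

For a Poisson variable $Y$ with mean $\mu$, put
$$
\psi(\mu)=\mathbb P(Y\ge2)=1-e^{-\mu}(1+\mu),
$$
$$
g(\mu)=\mathbb E\big[(Y/2-2)\mathbf 1_{Y\ge3}\big]=\tfrac12\big(\mu-4+e^{-\mu}(4+3\mu+\mu^2)\big).
$$
Let $\mu_*\approx2.688$ be the unique positive zero of $g$ (see Lemma 3), and let
$$c_2=\mu_*/\psi(\mu_*)\approx3.588 .$$
This is the constant of [7], as we verify in Section 6. Let $q=q(c)$ be the largest solution of $x=\psi(cx)$ in $[0,1]$.

**Theorem.** *Fix $c>0$. Let $G=G(n,c/n)$, and let $C$ be its $(3+2)$-core.*

*(a) If $c<c_2$, then whp every rigid component of $G$ has at most three vertices.*

*(b) If $c>c_2$, then $q>0$, and whp $G$ has exactly one large rigid component $R$. Moreover, whp $R\subseteq C$ and both sets have $(q+o(1))n$ vertices. In particular, $R$ spans a $1-o(1)$ fraction of $C$.*

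### Previous proofs

Apart from the explicit size $qn$, this is the main theorem of Kasiviswanathan, Moore and Theran [7]. Their proof takes as input the $2$-orientability threshold of Cain, Sanders and Wormald [2] and Fernholz and Ramachandran [4], and the $k$-core theorem of Pittel, Spencer and Wormald [11]. It then analyses an orientation algorithm on the configuration model by differential equations.

Barré, Lelarge and Mitsche [1] extended the threshold to frameworks with sliders. They also proved that $|C|=(q+o(1))n$ whp, as conjectured in [7]. They use Lelarge's orientability results [9], which rest on Gibbs measures on unimodular trees, and the Janson–Luczak method for cores [6].

Recently Peled [10] established the transition in every dimension $d\ge2$, for the rank and for the largest clique in the rigidity closure. For $d=2$, that clique is the giant rigid component. His method uses spectral measures of unbounded operators on Galton–Watson trees.

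### What is new

The statement is known, and the contribution is the proof. One deterministic lemma and one symmetry computation replace both the orientability theorem and the analysis of the core. There is no algorithm, configuration model, differential equation, Gibbs measure or spectral theory. Beyond elementary probability, we use two textbook facts:

- Laman's theorem, needed only to see that two rigid sets sharing two vertices have a rigid union;
- a ball of fixed radius in $G(n,c/n)$ converges in distribution to the corresponding ball of a Poisson$(c)$ Galton–Watson tree.

The $2$-orientability threshold, and the size of $C$ for $c>c_2$, come out as by-products. We neither use nor reprove the auxiliary orientation estimate [7, Theorem 1.2].

Here is the idea. Let $\phi n$ be the maximum of $e(S)-2|S|$, and let $xn$ be the size of the largest maximizer. This maximizer grows as vertices are added, so most additions change it very little. That alone yields
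$$x\approx\psi(cx),\qquad \phi\approx g(cx).$$
Since $\phi\ge0$, the second equation discards the unwanted roots of the first. Adding $\sqrt n$ further vertices then turns density into rigidity.

Several ingredients are borrowed. Deleting a vertex to obtain a fixed-point equation is the cavity method of statistical physics, and our use of it is close in spirit to the treatment of frozen variables of sparse matrices in [3, 5]. The lattice of maximizers of a supermodular function is classical. Lemma 4 is a standard count, used for rigidity by Theran [12]. Passing between density and rigidity by sprinkling is an idea from [7].

## 2. Deleting a vertex

For a graph $G$, let
$$f(S)=e(S)-2|S|,\qquad \Phi(G)=\max_S f(S).$$
The empty set is allowed, so $\Phi(G)\ge0$. Call $S$ *optimal* if $f(S)=\Phi(G)$. Counting edges gives
$$f(S\cup T)+f(S\cap T)\ge f(S)+f(T).\tag{1}$$
Hence unions and intersections of optimal sets are optimal. Let $A(G)$ be the largest optimal set and $B(G)$ the smallest.

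Fix a vertex $v$. Write $A,B,\Phi$ for these objects in $G$, and put $A'=A(G-v)$ and $\Phi'=\Phi(G-v)$. We have $f(A\cap A')\le f(A')$, so (1) gives $f(A\cup A')\ge f(A)$. Also, removing $v$ from a set lowers $f$ by at most $\deg v$. Therefore
$$A'\subseteq A,\qquad 0\le \Phi-\Phi'\le\deg v.\tag{2}$$

**Lemma 1.** *Let $k=d_{A'}(v)$ and $D=A\setminus A'$. Suppose that no cycle of $G[D]$ passes through $v$. Then:*

*(i) $v\in A$ if and only if $k\ge2$;*

*(ii) $v\in B$ if and only if $k\ge3$, and in that case $d_B(v)=k$.*

*Proof.* Note that $f(A'+v)=\Phi'+k-2$. If $v\notin A$, then $v\notin B$, $\Phi=\Phi'$, and $A'+v$ is not optimal. Thus $k\le1$, and both claims hold.

Suppose that $v\in A$. Let $D_1,\dots,D_r$ be the vertex sets of the connected components of $G[D-v]$. Since $A'$ is the largest optimal set of $G-v$, we have $f(A'\cup D_i)-f(A')\le-1$. By hypothesis, $d_{D_i}(v)\le1$. There are no edges between different sets $D_i$, so
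$$
f(A)=f(A'+v)+\sum_{i=1}^r\big[f(A'\cup D_i)-f(A')+d_{D_i}(v)\big]\le f(A'+v).
$$
Hence $A'+v$ is optimal and $\Phi=\Phi'+k-2$. In particular $k\ge2$, which proves (i).

Now $v$ lies in every optimal set exactly when $\Phi>\Phi'$, that is, when $k\ge3$. In that case $B\subseteq A'+v$ gives $d_B(v)\le k$. The reverse inequality follows from
$$\Phi'+k-2=f(B)=f(B-v)+d_B(v)-2\le\Phi'+d_B(v)-2.\qquad\blacksquare$$

## 3. Two equations

For $m\le2n$, let $G_m$ be the subgraph of $G(2n,c/n)$ induced by $\{1,\dots,m\}$. Thus $G_m$ is distributed as $G(m,c/n)$. Put $\ell=\log\log n$, and call the integer $m$ *calm* if
$$\mathbb E\,|A(G_m)\setminus A(G_{m-1})|\le\ell .$$
By (2), these expectations sum to at most $2n$. So all but at most $2n/\ell=o(n)$ values of $m$ are calm.

**Lemma 2.** *Let $m=m(n)\sim n$ be calm. Put $x=|A(G_m)|/m$ and $\phi=\Phi(G_m)/m$. Then, in probability,*
$$x-\psi(cx)\to0\qquad\text{and}\qquad\phi-g(cx)\to0 .$$

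*Proof.* Use the notation of Section 2 with $G=G_m$ and $v=m$. Put $x'=|A'|/m$ and $\phi'=\Phi'/m$. By calmness and (2), both $x-x'$ and $\phi-\phi'$ tend to $0$ in probability.

By Markov's inequality, whp $|D|\le\ell^2$. The expected number of cycles through $v$ of length at most $\ell^2$ is at most
$$\sum_{3\le j\le\ell^2}m^{j-1}(c/n)^j=n^{-1+o(1)}.$$
So the hypothesis of Lemma 1 holds whp.

We prove the two claims together, using the following notation.

| | $y$ | $y'$ | $w_u$ | $F(k)$ | $h$ |
|---|---|---|---|---|---|
| first claim | $x$ | $x'$ | $\mathbf 1_{u\in A}$ | $\mathbf 1_{k\ge2}$ | $\psi$ |
| second claim | $\phi$ | $\phi'$ | $(d_B(u)/2-2)\mathbf 1_{u\in B}$ | $(k/2-2)\mathbf 1_{k\ge3}$ | $g$ |

In both cases $y=\frac1m\sum_u w_u$, and Lemma 1 says that $w_v=F(k)$ whp.

Given $G-v$, the variable $k$ has distribution $\mathrm{Bin}(mx',c/n)$. The function $F$ is the sum of a linear function and a bounded one. Poisson approximation therefore gives, uniformly in $x'\in[0,1]$,
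$$\mathbb E[F(k)\mid G-v]=h(cx')+o(1).\tag{3}$$

Let $W=y-h(cx)$ and $W'=y'-h(cx')$. Then $W-W'\to0$ in probability, and
$$
\begin{aligned}
\mathbb E[W\tanh W]&=\mathbb E\big[(w_v-h(cx))\tanh W\big]\\
&=\mathbb E\big[(F(k)-h(cx'))\tanh W'\big]+o(1)\\
&=o(1).
\end{aligned}
$$
The first equality is symmetry between the vertices of $G_m$. For the second, the difference of the integrands tends to $0$ in probability and is $O(1+\deg v)$, which has bounded second moment. The third follows from (3), because $W'$ is determined by $G-v$.

Since $t\tanh t$ vanishes at $0$ and increases strictly with $|t|$, it follows that $W\to0$ in probability. $\blacksquare$

## 4. Solving the equations

As $\phi\ge0$, Lemma 2 leads to the system
$$x=\psi(cx),\qquad g(cx)\ge0,\qquad 0\le x\le1.\tag{4}$$

**Lemma 3.** *The function $g$ has a unique positive zero $\mu_*$. If $c<c_2$, the only solution of (4) is $0$. If $c>c_2$, the solutions are $0$ and $q>0$. The function $\gamma(c)=g(c\,q(c))$ is positive and continuous on $(c_2,\infty)$.*

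*Proof.* The function
$$2e^\mu\mu^{-3}g(\mu)=\sum_{j\ge3}\frac{(j-4)\mu^{j-3}}{j!}$$
increases strictly from $-1/6$ to $\infty$. So $g$ has a unique positive zero $\mu_*$, is negative on $(0,\mu_*)$, and is positive beyond it. Since $g(2)=7e^{-2}-1<0$, we have $\mu_*>2$.

The derivative of $\mu/\psi(\mu)$ has the sign of $(e^\mu-1-\mu)/\mu^2-1$. This expression is increasing, and equals $(e^2-7)/4>0$ at $\mu=2$. Hence $\mu\mapsto\mu/\psi(\mu)$ is an increasing homeomorphism from $[\mu_*,\infty)$ onto $[c_2,\infty)$.

Under the substitution $\mu=cx$, the nonzero solutions of (4) correspond to the $\mu\ge\mu_*$ with $\mu/\psi(\mu)=c$. All the claims follow. $\blacksquare$

**Lemma 4.** *There is $\delta=\delta(c)>0$ such that whp every set $S$ in $G_{2n}$ with $|S|\ge4$ and $e(S)\ge2|S|-3$ has $|S|>\delta n$.*

*Proof.* Such a set of size $s$ spans at least $t=\lceil5s/4\rceil$ edges. Put $\kappa=2e(2c)^{5/4}$, and choose $\delta>0$ with $2c\delta\le1$ and $\kappa\delta^{1/4}\le1/2$. For $4\le s\le\delta n$, the expected number of such sets is at most
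$$
\binom{2n}{s}\binom{\binom s2}{t}\Big(\frac cn\Big)^t\le\Big(\frac{2en}{s}\Big)^s\Big(\frac{2cs}{n}\Big)^{5s/4}=\Big(\kappa\,(s/n)^{1/4}\Big)^s .
$$
This is at most $2^{-s}$, and tends to $0$ for each fixed $s$. So the sum over $s$ tends to $0$. $\blacksquare$

In particular, whp, for all $m\le 2n$, every rigid set of $G_m$ with at least four vertices has more than $\delta n$ vertices. So does $A(G_m)$, unless it is empty.

**Proposition 5.** *Let $N=N(n)\sim n$. If $c<c_2$, then whp $\Phi(G_N)=0$. If $c>c_2$, then, in probability,*
$$|A(G_N)|/n\to q\qquad\text{and}\qquad\Phi(G_N)/n\to\gamma(c)>0.\tag{5}$$

*Proof.* The integer $N$ lies between two calm integers that are both asymptotic to $n$. By (2), $|A(G_m)|$ and $\Phi(G_m)$ are nondecreasing in $m$. So for a given $c$, the conclusion for calm sequences implies it for all $N\sim n$.

Let $m\sim n$ be calm. By Lemma 2, the inequality $\phi\ge0$ and compactness of $[0,1]$, the distance from $x=|A(G_m)|/m$ to the solution set of (4) tends to $0$ in probability. If $c<c_2$, then $x\to0$. Lemma 4 now gives $A(G_m)=\varnothing$ whp, as required.

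Call a value $c>0$ *dense* if, for every $N\sim n$, whp $\Phi(G(N,c/n))>0$. If $c>c_2$ is dense, then Lemma 4 keeps $x$ away from $0$. Thus $x\to q$, and Lemma 2 gives (5).

It remains to show that every $c>c_2$ is dense. The set of dense values is closed upwards. It contains every $c>4$, since then whp there are more than $2N$ edges. Suppose that its infimum $c_0$ exceeds $c_2$. By Lemma 3, we can choose $0<c'<c_0<c$ with
$$(c-c')/2<\gamma(c).$$
Then $c$ is dense, so (5) holds at $c$. Keep each edge of $G(N,c/n)$ independently with probability $c'/c$. The result is $G(N,c'/n)$, and whp $((c-c')/2+o(1))n$ edges were deleted. Each deletion lowers $\Phi$ by at most $1$, so whp $\Phi$ stays positive. Hence $c'$ is dense, a contradiction. $\blacksquare$

## 5. Proof of the Theorem

We use four standard facts about rigid sets.

- **(R1)** If $R$ is rigid, $v\notin R$ and $d_R(v)\ge2$, then $R+v$ is rigid.
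- **(R2)** If $R$ is rigid, $|R|\ge3$, $v\in R$ and $d_R(v)\le2$, then $d_R(v)=2$ and $R-v$ is rigid.
- **(R3)** A graph that is not sparse has a rigid set $S$ with $|S|\ge4$ and $e(S)>2|S|-3$.
- **(R4)** Two rigid sets with at least two common vertices have a rigid union.

For (R1), adding a vertex of degree two preserves sparsity. For (R2), deleting $v$ from a sparse graph on $R$ with $2|R|-3$ edges leaves at most $2|R|-5$ edges, and therefore exactly that many. For (R3), take a minimal set $S$ violating sparsity. It has at least four vertices, and any $2|S|-3$ of its edges form a sparse graph. For (R4), use Laman's theorem: two infinitesimal isometries of the plane that agree at two points are equal.

From now on, $G=G_n$.

### Part (a)

Let $c<c_2$ and $N=n+\lceil\sqrt n\rceil$. Condition on $G$, and suppose that it has a rigid set $R$ with $|R|>\delta n$. Each of the next $\lceil\sqrt n\rceil$ vertices independently has at least six neighbours in $R$ with probability bounded away from $0$. So whp one of them, say $v$, does. Then
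$$\Phi(G_N)\ge f(R+v)\ge-3+6-2>0.$$
But whp $\Phi(G_N)=0$ by Proposition 5. Hence whp no such $R$ exists, and Lemma 4 completes the proof.

### Part (b)

Let $c>c_2$, let $H=G_{n-\lceil\sqrt n\rceil}$, and put $A=A(H)$. By Proposition 5, $|A|/n\to q$ in probability. We find a rigid component $R$ with $A\subseteq R\subseteq C$, and then show that $C$ is hardly larger than $A$.

**Step 1. Whp $A$ lies in a rigid component $R$ of $G$.**

Let $R_1,\dots,R_j$ be the large rigid components of $H$. Whp $\Phi(H)>0$, so $j\ge1$ by (R3), and whp each $R_i$ has more than $\delta n$ vertices. Condition on such an $H$. By (R4), no pair of vertices lies in two of the $R_i$. Hence $j=O(1)$, and the $R_i$ contain pairwise disjoint subsets of size at least $\delta n/2$.

Each of the remaining $\lceil\sqrt n\rceil$ vertices of $G$ therefore has at least two neighbours in every $R_i$ with probability bounded away from $0$, independently of the others. Whp two of them, $u$ and $w$, do. Each set $R_i\cup\{u,w\}$ is then rigid by (R1). By (R4), a single rigid component $R$ of $G$ contains all the $R_i$.

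Put $T=A\setminus R$, and let $M$ be the set of edges of $H[A]$ that meet $T$. Since $A$ is optimal in $H$,
$$|M|-2|T|=f(A)-f(A\cap R)\ge0.$$
Let $L$ be a sparse subgraph of $G[R]$ with $2|R|-3$ edges. The graph $J=L\cup M$ on the vertex set $R\cup T$ has at least $2|R\cup T|-3$ edges.

We claim that $J$ is sparse. Otherwise, apply (R3) to $J$ to obtain a set $S$. Since $J[R]=L$ is sparse, $S\not\subseteq R$. By (R4) and the maximality of $R$, we get $|S\cap R|\le1$. So $J[S]$ uses only edges of $M$, and $S$ is rigid in $H$. But then $S$ lies in some $R_i\subseteq R$, a contradiction.

Thus $R\cup T$ is rigid in $G$. By the maximality of $R$, the set $T$ is empty.

**Step 2. Whp every large rigid component of $G$ lies in $C$.**

Starting from such a component, repeatedly delete a vertex with at most two neighbours in the current set. By (R2), each deleted vertex has exactly two, and the set stays rigid. By Lemma 4, whp there is no rigid set of size four, so the process stops before reaching that size. The final set induces minimum degree at least $3$, and so lies in the $3$-core. Restoring the deleted vertices in reverse order shows that the whole component lies in $C$.

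**Step 3. $\mathbb E|C|\le(q+o(1))n$.**

Fix an order in which vertices are added to the $3$-core to form $C$. A *support* of $u\in C$ is a neighbour of $u$ that lies in the $3$-core or was added before $u$. Every vertex of $C$ has at least two supports.

Moreover, if $w$ is a support of $u$, then $w$ has two supports other than $u$. Indeed, if $w$ is in the $3$-core, it has at least three supports. Otherwise $u$ was added after $w$, and is not a support of $w$.

Fix $t$. If $v\in C$ and the ball of radius $t$ about $v$ is a tree, then following supports shows that $v$ is the root of a complete binary tree of depth $t$. The root of a Poisson$(c)$ Galton–Watson tree has this property with probability $q_t$, where
$$q_0=1,\qquad q_{t+1}=\psi(cq_t).$$
Hence $\mathbb P(v\in C)\le q_t+o(1)$ for every fixed $t$. Since $\psi$ is continuous and increasing, $q_t$ decreases to $q$. This proves Step 3.

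**Conclusion.** By Steps 1 and 2, whp $A\subseteq R\subseteq C$. Since $\mathbb E|A|=(q+o(1))n$, Step 3 gives
$$\mathbb E|C\setminus A|=\mathbb E|C|-\mathbb E|A|+\mathbb E|A\setminus C|=o(n).$$
By Markov's inequality, whp $|C\setminus A|=o(n)$. So whp both $R$ and $C$ have $(q+o(1))n$ vertices.

Any other large rigid component lies in $C$ by Step 2, and meets $R$ in at most one vertex by (R4). It therefore has $o(n)$ vertices, which Lemma 4 excludes. $\blacksquare$

## 6. The constant

In [7], $c_2$ is described in two ways: as the threshold for $2$-orientability, and as the point where the average degree of the $3$-core passes $4$. Our formula is the known one for this constant [1, 9], and both descriptions also follow from the proof above.

By Hall's theorem, a graph has an orientation with all out-degrees at most $2$ exactly when $\Phi=0$. So Proposition 5 says that $c_2$ is the $2$-orientability threshold.

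Now let $K$ be the $3$-core of $G$. If $c<c_2$, then whp $f(K)\le\Phi(G)=0$. If $c>c_2$, note that $K$ is obtained from $G[C]$ by repeatedly deleting vertices of degree at most $2$, which never decreases $f$. So, in the notation of part (b), whp
$$f(K)\ge f(C)\ge\Phi(H)-2|C\setminus A|=(\gamma(c)+o(1))n>0.$$
Thus whp the average degree of the $3$-core is at most $4$ when $c<c_2$, and exceeds $4$ when $c>c_2$.
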